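# Global convergence of the unmodified BFGS method on nonconvex analytic functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the classical BFGS method is globally convergent, in the sense that $\liminf\|\nabla f(x_k)\|=0$, for every real-analytic function with a bounded level set, in every dimension. The same holds for generic smooth functions with a bounded level set. We assume no convexity and no bound on the matrices, and the update is never corrected, damped or skipped. The line search may be inexact: it must satisfy the strong Wolfe curvature condition and must not jump over ridges or valleys that are large compared with the decrease it achieves. Such steps always exist, and a coercive polynomial in two variables shows that the second requirement cannot be dropped. We also prove that strong Wolfe BFGS iterates never converge to a nonstationary point of a function with locally Lipschitz gradient.

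## 1. Introduction

Let $f:\mathbb R^n\to\mathbb R$, $x_0\in\mathbb R^n$ and $H_0\succ0$. Write $g_k=\nabla f(x_k)$. The BFGS method is

$$
x_{k+1}=x_k+s_k,\qquad s_k=-\alpha_kH_kg_k,\qquad \alpha_k>0,
$$

$$
H_{k+1}=\Big(I-\frac{s_ky_k^\top}{\sigma_k}\Big)H_k\Big(I-\frac{y_ks_k^\top}{\sigma_k}\Big)+\frac{s_ks_k^\top}{\sigma_k},
\qquad y_k=g_{k+1}-g_k,\quad \sigma_k=y_k^\top s_k .
$$

We assume $g_k\ne0$ for all $k$, since otherwise the method stops at a stationary point. Put

$$
\delta_k=-g_k^\top s_k,\qquad \Delta_k=f(x_k)-f(x_{k+1}),\qquad \mathcal L=\{x: f(x)\le f(x_0)\}.
$$

For fixed $0<c_1<c_2<1$, the strong Wolfe conditions are

$$
\Delta_k\ge c_1\delta_k, \tag{A}
$$

$$
|g_{k+1}^\top s_k|\le c_2\delta_k. \tag{W}
$$

Condition (W) gives $\sigma_k>0$, so every $H_k$ is positive definite.

### 1.1 Previous results

Powell [14] proved global convergence for convex $f$. Whether $\liminf\|g_k\|=0$ holds without convexity became a central question of quasi-Newton theory [12]. Most answers have been negative.

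- Powell [15], Dai [2] and Mascarenhas [10] constructed runs that cycle around nonstationary points.
- Dai [3] did so for a polynomial on $\mathbb R^4$ that is convex along every search line. Its level sets are unbounded.
- Mascarenhas [11] gave an example with bounded level sets and Lipschitz second derivatives. He remarked that adapting his construction to analytic functions would be very delicate, "if feasible at all".
- Diao [4] recently gave $C^\infty$ examples for all Wolfe constants, with unbounded iterates.

To my knowledge, the best positive results for the unmodified method on general nonconvex functions both need exact line searches. They are stated for the DFP method, which then generates the same points as BFGS [5].

- Powell [16] proved $\liminf\|g_k\|=0$ when $n=2$, $f\in C^2$ has bounded level sets, and each step goes to the first local minimizer on the search ray.
- Pu and Yu [18] proved for all $n$ that *if* the iterates converge, then the limit is stationary.

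The standard remedy is to change the update, as Li and Fukushima [8, 9] did. Prudente and Souza [17] extended this remedy to multiobjective problems. They also observed that the method without the correction performs just as well on nonconvex test problems. We show that in the basic case of one objective, the correction is unnecessary for analytic functions and for generic smooth ones, given a suitable line search.

### 1.2 New results

Fix any constant $c_3\ge1$, however large. We use the *no-jump condition*

$$
\max_{0\le t\le1}|f(x_k+ts_k)-f(x_k)|\le c_3\Delta_k . \tag{N}
$$

It holds in two familiar situations.

- If the step does not pass the first local minimizer on the ray, then $f$ is nonincreasing along the step, and (N) holds with $c_3=1$.
- If $f$ is convex along the step and (A) holds, then the left side is at most $\delta_k$, and (N) holds with $c_3=1/c_1$.

It suffices to test (N) on a finite grid. For any positive integers $J_k\to\infty$, growing as slowly as we like, consider the weaker condition

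$$
\max_{1\le i\le J_k}\big|f\big(x_k+\tfrac{i}{J_k}s_k\big)-f(x_k)\big|\le c_3\Delta_k . \tag{N$'$}
$$

A step satisfying (A), (W) and (N′) can always be found in finitely many trials (Section 6).

Call $f\in C^\infty$ *nonflat* if, for every $x$ with $\nabla f(x)\neq0$ and every unit vector $u$, some derivative
$$\partial_u^jf(x)=\frac{d^j}{dt^j}f(x+tu)\Big|_{t=0},\qquad j\ge1,$$
is nonzero. Almost every smooth function is nonflat, in the sense of Proposition 9.

**Theorem 1 (main theorem).** *Let $f$ be real analytic, or let $f$ be $C^\infty$ and nonflat. Let $x_0$ and $H_0\succ0$ be arbitrary, and suppose that $\mathcal L$ is bounded. If the BFGS steps satisfy (W) and either (N) or (N′), then*
$$\liminf_{k\to\infty}\|\nabla f(x_k)\|=0.$$

This is the same conclusion that [9, 17] obtain for modified updates. It has two immediate consequences.

1. The theorem covers the first-local-minimizer search, and hence, by [5], DFP with that search. So for analytic and for generic smooth functions, Powell's two-variable theorem holds in every dimension.
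2. If every stationary point in $\mathcal L$ is a global minimizer, then $f(x_k)\to\min f$. If there is only one, as for Rosenbrock's function, then $x_k$ converges to it.

Theorem 1 follows from a result about all sufficiently smooth functions.

**Theorem 2.** *Let $m\ge1$ be an integer and $f\in C^{4m+1}$. Suppose that the BFGS iterates are bounded, that (W) holds, and that for some $c>0$*
$$\Delta_k\ge c\|s_k\|^m\quad\text{for all large }k. \tag{P}$$
*Then $\liminf\|g_k\|=0$.*

The next result needs only (W). It extends the Pu–Yu theorem to BFGS with inexact line searches. Throughout, $\kappa=2+1/(1-c_2)$.

**Theorem 3.** *Suppose that (W) holds and that all but finitely many iterates lie in a closed ball of radius $\varrho$ on which $\nabla f$ is $L$-Lipschitz, with $L>0$. Then $\liminf\|g_k\|\le\kappa L\varrho$. In particular, if $\nabla f$ is locally Lipschitz and $x_k\to\bar x$, then $\nabla f(\bar x)=0$.*

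The no-jump condition cannot be omitted from Theorem 1.

**Theorem 4.** *There are a coercive polynomial on $\mathbb R^2$ and a BFGS run on it such that (A) holds with $c_1=1/400$, $g_{k+1}^\top s_k=0$ for all $k$, and $\liminf\|g_k\|=1$.*

The hypotheses on $f$ cannot be omitted either. Dai's run [3] satisfies (W) and (N) on a polynomial, so boundedness of $\mathcal L$ is needed. That run is bounded, so changing his function outside a large ball gives a coercive $C^\infty$ counterexample. Thus nonflatness is needed in the smooth case.

### 1.3 Method and scope

The classical analysis [14, 1] bounds the trace and determinant of $H_k^{-1}$ using the convexity estimate $\|y_k\|^2/\sigma_k\le L$. We replace that estimate with an identity dual to the BFGS update (Section 2). The identity forces a failing run with short steps to contain long stretches on which each gradient is almost exactly orthogonal to all later steps (Section 4). A quantitative Sard theorem shows that $f$ cannot keep decreasing at the rate (P) along such a stretch (Section 5).

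We do not prove a rate, or convergence of the whole sequence in general. We do not treat the weak Wolfe condition or the multiobjective method with several matrices.

## 2. Two identities and an energy inequality

Define

$$
\gamma_k=g_k^\top H_kg_k,\qquad d_k=-\frac{H_kg_k}{\gamma_k}=\frac{s_k}{\delta_k},\qquad e_k=d_{k+1}-d_k,\qquad \omega_k=\frac{\sigma_k}{\delta_k}.
$$

Using (W), we have

$$
g_k^\top d_k=-1,\qquad y_k^\top d_k=\omega_k\in[1-c_2,\,1+c_2]. \tag{1}
$$

With $B_k=H_k^{-1}$, set

$$
M_k=B_k-\frac{g_kg_k^\top}{\gamma_k},\qquad K_k=H_k-\gamma_kd_kd_k^\top .
$$

Both matrices are positive semidefinite by the Cauchy–Schwarz inequality, and $M_kd_k=0$.

**Lemma 5.** *For all $k$,*

$$
M_{k+1}+\frac{g_{k+1}g_{k+1}^\top}{\gamma_{k+1}}=M_k+\frac{y_ky_k^\top}{\sigma_k}, \tag{2}
$$

$$
K_{k+1}+\gamma_{k+1}e_ke_k^\top=K_k+\sigma_kd_kd_k^\top . \tag{3}
$$

For exact line searches, relations of the type (3) go back to the analysis of DFP [13, 18]. The point here is that (3) holds with no error term for inexact searches.

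*Proof.* Drop the index $k$ and write $+$ for $k+1$. The standard inverse form of the update is
$$B_+=B-\frac{Bss^\top B}{s^\top Bs}+\frac{yy^\top}{\sigma}.$$
Since $Bs=-\alpha g$ and $s^\top Bs=\alpha^2\gamma$, this is (2).

For (3), write the update as
$$H_+=VHV^\top+\frac\delta\omega\,dd^\top,\qquad V=I-\frac{dy^\top}{\omega}.$$
Let $Z=I+dg_+^\top$. By (1), $Zd=\omega d$. Hence $ZV=Z-dy^\top=I+dg^\top$. Using $Hg=-\gamma d$, we get
$$
ZH_+Z^\top=(I+dg^\top)H(I+gd^\top)+\delta\omega\,dd^\top=K+\sigma dd^\top .
$$
On the other hand, $H_+g_+=-\gamma_+d_+$ gives
$$
ZH_+Z^\top=H_+-\gamma_+(dd_+^\top+d_+d^\top)+\gamma_+dd^\top=K_++\gamma_+ee^\top .\qquad\blacksquare
$$

Suppose now that $\|y_k\|\le L\|s_k\|$ for all $k$, and put

$$
a_k=\|s_k\|\,\|d_k\|=s_k^\top d_k,\qquad
\lambda_k=L^2\gamma_{k+1}\|e_k\|^2+\frac{\|g_{k+1}\|^2}{\gamma_{k+1}},\qquad
E_k=L^2\operatorname{tr}K_k+\operatorname{tr}M_k .
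$$

**Lemma 6.** *For all $p\le q$,*

$$
\sum_{k=p}^q\lambda_k\le E_p+\kappa L^2\sum_{k=p}^q a_k . \tag{4}
$$

*Moreover,*

$$
\lambda_k\ge2L\|g_{k+1}\|\,\|e_k\|,\qquad a_k\ge\frac{1-c_2}{L}. \tag{5}
$$

*Proof.* We have $\sigma_k\|d_k\|^2=\omega_ka_k$ and $\|y_k\|^2/\sigma_k\le L^2a_k/\omega_k$. Taking traces in (2) and (3) gives
$$E_{k+1}+\lambda_k\le E_k+L^2(\omega_k+\omega_k^{-1})a_k\le E_k+\kappa L^2a_k.$$
Summing and using $E_{q+1}\ge0$ proves (4). The first bound in (5) is the arithmetic–geometric mean inequality. The second follows from $1-c_2\le y_k^\top d_k\le La_k$. ∎

A tail of a BFGS run is again a BFGS run, so in the proofs below we may discard finitely many iterates.

## 3. Proof of Theorem 3

Suppose the conclusion fails. We may assume that $\|g_k\|\ge\varepsilon>\kappa L\varrho$ and $\|x_k-\bar x\|\le\varrho$ for all $k$, where $\bar x$ is the center of the ball. Let $S_N=\sum_{k<N}\|e_k\|$, so that $\|d_N\|\le\|d_0\|+S_N$. Summation by parts gives

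$$
\sum_{k<N}a_k=(x_N-\bar x)^\top d_N-(x_0-\bar x)^\top d_0-\sum_{k<N}(x_{k+1}-\bar x)^\top e_k
\le2\varrho\,(\|d_0\|+S_N). \tag{6}
$$

By (4), (5) and (6),
$$2L\varepsilon S_N\le E_0+2\kappa L^2\varrho\,(\|d_0\|+S_N).$$
Since $\varepsilon>\kappa L\varrho$, the sequence $S_N$ is bounded. Then (6) gives $\sum a_k<\infty$, contradicting (5).

For the last assertion, let $\varrho\to0$. ∎

## 4. The structure of a failing run

A *block* is a finite set of consecutive indices.

**Proposition 7.** *Suppose that (W) holds and that $\|y_k\|\le L\|s_k\|$ and $\|g_k\|\ge\varepsilon>0$ for all $k$. Suppose also that $s_k\to0$ and $\sum\|s_k\|=\infty$. Then there are constants $\ell,b>0$ and infinitely many disjoint blocks $\mathcal I$ such that*

$$
\ell\le\sum_{k\in\mathcal I}\|s_k\|\le2\ell \tag{7}
$$

*and*

$$
|g_i^\top(x_j-x_i)|\le \exp(-b|\mathcal I|)\qquad\text{for all } i\le j\text{ in }\mathcal I. \tag{8}
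$$

*Proof.* Let $\ell=\varepsilon/(8\kappa L)$. Eventually $\|s_k\|\le\ell$, so we can partition all sufficiently large indices into consecutive blocks satisfying (7). The sizes of these blocks tend to infinity because $s_k\to0$.

**Step 1: choice of blocks.** Infinitely many of the blocks satisfy

$$
\sum_{k\in\mathcal I}\lambda_k\le2\kappa L^2\sum_{k\in\mathcal I}a_k . \tag{9}
$$

Otherwise (4), applied to unions of consecutive late blocks, would give $\sum a_k<\infty$, contrary to (5).

Fix a block $\mathcal I=\{p,\dots,q\}$ satisfying (9), and let $D=\max_{k\in\mathcal I}\|d_k\|$. By (7) and (9),
$$\sum_{k\in\mathcal I}\lambda_k\le4\kappa L^2\ell D=\tfrac12L\varepsilon D .$$
By (5) and the definition of $\lambda_k$, this implies
$$
\sum_{k\in\mathcal I}\|e_k\|\le\frac D4,\qquad \Gamma:=\sum_{k\in\mathcal I}\frac1{\gamma_{k+1}}\le\frac{LD}{2\varepsilon}.
$$
The first bound shows that $\|d_k\|\ge D/2$ throughout $\mathcal I$. Since $\delta_k=\|s_k\|/\|d_k\|$ and $\sigma_k\le2\delta_k$, we obtain

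$$
\sum_{k\in\mathcal I}\delta_k\le\frac{4\ell}D,\qquad R:=\sum_{k\in\mathcal I}\sigma_k\le\frac{8\ell}D,\qquad R\Gamma\le\frac1{2\kappa}\le\frac14 . \tag{10}
$$

**Step 2: gradients are almost orthogonal to later steps.** Fix $j\in\mathcal I$, and let $v=\sum_{i=p}^{j-1}|y_i^\top d_j|$. Since $g_j^\top d_j=-1$, we have $|g_i^\top d_j|\le1+v$ for $p\le i\le j$.

Sum (2) from $p$ to $j-1$ and evaluate the resulting quadratic forms at $d_j$. Because $M_jd_j=0$ and $M_p\succeq0$,
$$
\sum_{i=p}^{j-1}\frac{(y_i^\top d_j)^2}{\sigma_i}\le\sum_{i=p}^{j-1}\frac{(g_{i+1}^\top d_j)^2}{\gamma_{i+1}}\le\Gamma(1+v)^2 .
$$
By Cauchy–Schwarz and (10), $v^2\le R\Gamma(1+v)^2\le(1+v)^2/4$. Hence $v\le1$. We have shown that

$$
\sum_{i=p}^{j-1}|y_i^\top d_j|\le1,\qquad |g_i^\top d_j|\le2\qquad(p\le i\le j\le q). \tag{11}
$$

Consequently, for $i\le j$ in $\mathcal I$,

$$
|g_i^\top(x_j-x_i)|\le\sum_{k=i}^{j-1}\delta_k\,|g_i^\top d_k|\le\frac{8\ell}D . \tag{12}
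$$

**Step 3: $D$ is exponentially large in $|\mathcal I|$.** We use the determinant argument that bounds the eluder dimension of linear functions [19]. For $p\le j\le q+1$, let
$$G_j=D^{-2}I+\sum_{i=p}^{j-1}y_iy_i^\top .$$
For $j\in\mathcal I$, (11) gives $d_j^\top G_jd_j\le2$. By Cauchy–Schwarz and (1),
$$
\frac{\det G_{j+1}}{\det G_j}=1+y_j^\top G_j^{-1}y_j\ge1+\frac{(y_j^\top d_j)^2}{d_j^\top G_jd_j}\ge1+\frac{(1-c_2)^2}2 .
$$
Also $\det G_p=D^{-2n}$, and $\|G_{q+1}\|\le D^{-2}+4L^2\ell^2$ by (7). Therefore
$$
\Big(1+\frac{(1-c_2)^2}2\Big)^{|\mathcal I|}\le(1+4L^2\ell^2D^2)^n .
$$
Choose $0<b<\frac1{2n}\log\big(1+\frac12(1-c_2)^2\big)$. Then $D\ge8\ell\exp(b|\mathcal I|)$ whenever $|\mathcal I|$ is large enough, and (12) gives (8). ∎

## 5. Proof of Theorem 2

We use Yomdin's quantitative Sard theorem for polynomials [21]; see also [22].

**Lemma 8 (Yomdin).** *For all $n$ and $r$ there is a constant $C_{n,r}$ with the following property. For every polynomial $Q$ on $\mathbb R^n$ of degree at most $r$ and every $\theta>0$, the set*
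$$\{Q(u):\ \|u\|\le1,\ \|\nabla Q(u)\|\le\theta\}$$
*can be covered by $C_{n,r}$ intervals of length $\theta$.*

The constant does not depend on the coefficients of $Q$, and we will use this.

Suppose Theorem 2 fails. We may assume that $\|g_k\|\ge\varepsilon>0$ and that (P) holds for all $k$. The iterates lie in a closed ball, on which $f$ is bounded and $\nabla f$ is Lipschitz. By (P), $f(x_k)$ decreases and $s_k\to0$. By Theorem 3 the iterates do not converge, so $\sum\|s_k\|=\infty$.

Thus Proposition 7 applies. We let $\mathcal I$ run through its blocks. All implied constants below are independent of the block. Put $r=4m+1$.

**Step 1: many nearby points with separated values.** Order the step lengths in $\mathcal I$ as $t_1\ge t_2\ge\dots\ge t_{|\mathcal I|}$. Along the sequence of blocks, $t_1\to0$.

In every sufficiently late block, some index $\nu$ satisfies $t_\nu\ge\nu^{-2}$. Otherwise (7) would give
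$$\ell\le\sum_{\nu\ge1}\min(t_1,\nu^{-2}),$$
and the right side tends to zero with $t_1$. Any such $\nu$ is at least $t_1^{-1/2}$. Hence $w:=\lfloor\sqrt\nu\rfloor$ tends to infinity, and $w^2\le\nu\le|\mathcal I|$.

By (P), each of the $\nu$ longest steps decreases $f$ by at least $c\nu^{-2m}\ge c(2w)^{-4m}$. Since $f(x_k)$ is monotone, the values of $f$ at the starting points of these steps differ pairwise by at least this amount.

Cut the polygonal path of the block into $w$ arcs of equal length. One arc contains at least $\nu/w\ge w$ of these starting points. Choose $w$ of them and call them $z_1,\dots,z_w$, in the order visited. Translate coordinates so that $z_w=0$. With $c'=2^{-4m}c$, we have

$$
\|z_i\|\le\frac{2\ell}w,\qquad |f(z_i)-f(z_j)|\ge c'w^{1-r}\ \ (i\ne j),\qquad |\nabla f(z_i)^\top z_j|\le2\exp(-bw^2)\ \ (i\le j). \tag{13}
$$

The last bound follows from (8), because $z_j=(z_j-z_i)-(z_w-z_i)$.

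**Step 2: passing to a polynomial.** Let $P$ be the Taylor polynomial of $f$ at $0$ of degree $r-1$. At the points $z_i$ we have $f-P=O(w^{-r})$ and $\nabla f-\nabla P=O(w^{1-r})$. For large $w$, (13) therefore gives

$$
\|\nabla P(z_i)\|=O(1),\qquad \nabla P(z_i)^\top z_j=O(w^{-r})\quad(i\le j), \tag{14}
$$

$$
|P(z_i)-P(z_j)|\ge\tfrac12c'w^{1-r}\quad(i\ne j). \tag{15}
$$

**Step 3: a change of variables that makes many points nearly critical.** Define
$$A_i=w^{-2r}I+\sum_{j=i}^wz_jz_j^\top .$$
By (14),

$$
\nabla P(z_i)^\top A_i\nabla P(z_i)=O(w^{1-2r}). \tag{16}
$$

For large $w$ we have $w^{-2r}I\preceq A_w\preceq\dots\preceq A_1\preceq I$. The numbers $\det A_i$ thus lie in $O(\log w)$ dyadic intervals. So there is a set $\mathcal S$ of at least a constant times $w/\log w$ indices whose determinants are within a factor 2 of each other.

Let $A=A_{\min\mathcal S}$. For $i\in\mathcal S$, the eigenvalues of $A_i^{-1/2}AA_i^{-1/2}$ are at least 1, and their product is at most 2. Hence $A\preceq2A_i$.

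Put $Q(u)=P(A^{1/2}u)$ and $u_i=A^{-1/2}z_i$ for $i\in\mathcal S$. Since $z_iz_i^\top\preceq A$, we have $\|u_i\|\le1$. By (16),
$$
\|\nabla Q(u_i)\|^2=\nabla P(z_i)^\top A\,\nabla P(z_i)=O(w^{1-2r}).
$$

By Lemma 8, the values $Q(u_i)=P(z_i)$, $i\in\mathcal S$, are covered by $C_{n,r}$ intervals of length $O(w^{1/2-r})$. By (15), each interval contains at most one of these values when $w$ is large. Thus $|\mathcal S|\le C_{n,r}$. This is impossible, since $w/\log w\to\infty$. ∎

## 6. Proof of Theorem 1

An analytic $f$ satisfies the nonflatness condition at every $x\in\mathcal L$. Indeed, if $\partial_u^jf(x)=0$ for all $j\ge1$, then $f$ is constant on the line $x+\mathbb Ru$. This line would lie in the bounded set $\mathcal L$. We use nonflatness only on $\mathcal L$, so the two cases of the theorem can be treated together.

Since (N) implies (N′), assume (N′). Then $\Delta_k\ge0$, so $x_k\in\mathcal L$, and $\|s_k\|\le\Lambda$ for some $\Lambda\ge1$.

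Suppose that $\liminf\|g_k\|>0$. Then for some $\varepsilon>0$ all iterates lie in the compact set
$$X=\{x\in\mathcal L:\|\nabla f(x)\|\ge\varepsilon\}.$$
The open sets $\{(x,u):\partial_u^jf(x)\neq0\}$, $j\ge1$, cover $X\times\mathbb S^{n-1}$. By compactness and uniform continuity, there are $m\ge1$, $c_4>0$ and $\varrho\in(0,1]$ such that every $(x,u)\in X\times \mathbb S^{n-1}$ has an index $1\le j\le m$ with

$$
|\partial_u^jf(x+tu)|\ge c_4\qquad(0\le t\le\varrho). \tag{17}
$$

Let $\theta_0=\varrho/(m\Lambda)$. For large $k$ we have $J_k\ge1/\theta_0$, so some integer multiple $\theta$ of $1/J_k$ lies in $[\theta_0/2,\theta_0]$. Set
$$u=\frac{s_k}{\|s_k\|},\qquad h=\theta\|s_k\|\le\frac\varrho m,\qquad \psi(t)=f(x_k+tu)-f(x_k).$$
Since $m\theta\le1$, condition (N′) gives $|\psi(ih)|\le c_3\Delta_k$ for $0\le i\le m$.

Take $j$ as in (17) for $(x_k,u)$. The mean value theorem for finite differences gives $\xi\in[0,jh]$ such that
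$$
2^mc_3\Delta_k\ge\Big|\sum_{i=0}^j(-1)^{j-i}\binom ji\psi(ih)\Big|=h^j|\psi^{(j)}(\xi)|\ge c_4h^m\ge c_4\Big(\frac{\theta_0}2\Big)^m\|s_k\|^m .
$$
So (P) holds, and Theorem 2 gives $\liminf\|g_k\|=0$, a contradiction. ∎

### Admissible steps exist

Let $f\in C^1$ be bounded below, and let $\varphi(\alpha)=f(x_k-\alpha H_kg_k)$. The open set
$$U=\{\alpha>0:\varphi'(\alpha)>c_2\varphi'(0)\}$$
is nonempty, because $\varphi$ is bounded below. On $[0,\inf U]$ we have $\varphi'\le c_2\varphi'(0)<c_1\varphi'(0)$. By continuity there is $\bar\alpha>\inf U$ with $\varphi'\le c_1\varphi'(0)<0$ on $[0,\bar\alpha]$.

Every $\alpha$ in the nonempty open set $U\cap(0,\bar\alpha)$ satisfies (A), (W) and (N) with $c_3=1$. Conditions (A), (W) and (N′) can be checked with finitely many evaluations. Hence any line search that falls back on a dense sequence of trial steps terminates. No constant depending on $f$ has to be known.

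### Nonflatness is generic

**Proposition 9.** *Let $f\in C^\infty(\mathbb R^n)$, and let $\mathcal P$ be the space of polynomials of degree at most $2n$. For Lebesgue-almost every $q\in\mathcal P$, the function $f_q(x)=f(x)+\exp(-\|x\|^2)q(x)$ is nonflat.*

The perturbation is bounded, so it preserves coercivity.

*Proof.* Define $\Phi:\mathbb R^n\times \mathbb S^{n-1}\times\mathcal P\to\mathbb R^{2n}$ by
$$\Phi(x,u,q)=(\partial_u^jf_q(x))_{j=1}^{2n}.$$
For fixed $(x,u)$ this map is affine in $q$. It is also onto, because the polynomials $z\mapsto(u^\top(z-x))^i$, $1\le i\le2n$, give a triangular matrix with nonzero diagonal.

Thus $\Phi$ is a submersion, and $\Phi^{-1}(0)$ is a smooth manifold of dimension $(2n-1)+\dim\mathcal P-2n<\dim\mathcal P$. Its projection to $\mathcal P$ has measure zero. For every $q$ outside this projection, $f_q$ is nonflat. ∎

## 7. Proof of Theorem 4

We use a six-point cycle of the kind found by Dai [2], following Powell [15]. We realize it on a coercive polynomial by means of the stable manifold theorem. The analogy between such cycles and invariant manifolds is noted in [11]. Notation in this section is local.

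Let $p(u)=(u^2-29^2)(u^2-34^2)(u^2-35^2)$. Let $q$ be the even polynomial of degree at most 4 with $q(34)=3$, $q(35)=1$ and $q(29)=-1$. Define
$$f(u,v)=p(u)^2+q(u)v+v^2 .$$
This polynomial is coercive, since $f\ge p^2-q^2/2+v^2/2$. With indices modulo 6, set:

| $j$ | 1 | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|---|
| $\xi_j$ | 34 | 35 | 29 | −34 | −35 | −29 |
| $q_j=q(\xi_j)$ | 3 | 1 | −1 | 3 | 1 | −1 |
| $l_j=\xi_{j+1}-\xi_j$ | 1 | −6 | −63 | −1 | 6 | 63 |

At $(\xi_j,0)$ we have $f=0$, $\nabla f=(0,q_j)$ and $f_{uu}>0$. Hence $r=f_u/f_v$ and $v$ are local coordinates near each of these points. A *state* $(r,\mu,v)$ consists of such a point and the line through it with direction $(1,-\mu)$.

**The return map.** Given a small state at $\xi_j$, move along its line to the strict local minimizer of $f$ on that line near $(\xi_{j+1},0)$. Take the new line to be orthogonal to the difference of the two gradients. By the implicit function theorem, and because $q_{j+1}\ne q_j$, this defines a smooth map $T_j$ of states with $T_j(0)=0$. With primes denoting values at the new point,
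$$
r'=\mu,\qquad \mu'=\frac{f_v'\mu-f_vr}{f_v'-f_v},\qquad v'=v-(u'-u)\mu .
$$
Therefore
$$
DT_j(0)(r,\mu,v)=\Big(\mu,\ \frac{q_{j+1}\mu-q_jr}{q_{j+1}-q_j},\ v-l_j\mu\Big).
$$

Let $\beta=3/16$ and $\zeta_{j+1}=DT_j(0)\zeta_j$. Starting from $\zeta_1$ below, direct computation gives
$$
\zeta_1=(-16,60,240),\qquad\zeta_2=(60,-54,180),\qquad\zeta_3=(-54,3,-144),
$$
$$
\zeta_4=\beta(16,-60,240),\qquad\zeta_5=\beta(-60,54,180),\qquad\zeta_6=\beta(54,-3,-144),
$$
and $\zeta_7=\beta^2\zeta_1$.

Let $T=T_6\circ\dots\circ T_1$. On the plane $r=\mu$, the map $DT(0)$ is the identity, since $\sum l_j=0$. So its eigenvalues are $1,1,\beta^2$. The strong stable manifold theorem [6, 20] gives a $T$-invariant $C^1$ curve through $0$, tangent to $\zeta_1$, on which $T$ acts as $t\mapsto\beta^2t+o(t)$.

Start on the half of this curve that points along $\zeta_1$. During the $i$-th circuit the states are then $t_i(\zeta_j+o(1))$, $j=1,\dots,7$, where $t_i>0$ and $t_i\to0$.

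**The line search conditions.** By construction, $g_{k+1}^\top s_k=0$. At a state near $\xi_j$ in the $i$-th circuit,
$$f=q_jv+O(t_i^2),\qquad \delta_k=(u'-u)f_v\,(\mu-r).$$
After division by $t_i$, the function values at the first four states tend to $720,180,144,135$. The values of $\delta_k/t_i$ for the first three steps tend to $228,684,3591$. The second half of the circuit repeats these numbers multiplied by $\beta$.

Thus $\delta_k>0$ for large $k$, and
$$
\liminf_{k\to\infty}\frac{\Delta_k}{\delta_k}=\min\Big\{\frac{540}{228},\frac{36}{684},\frac9{3591}\Big\}=\frac1{399}.
$$
After discarding finitely many steps, $\delta_k>0$ and (A) holds with $c_1=1/400$ for all $k$.

**The sequence is a BFGS run.** Since $g_0^\top s_0<0$, we can choose $H_0\succ0$ with $H_0g_0=-s_0$. Inductively, $\sigma_k=\delta_k>0$ gives $H_{k+1}\succ0$, and the secant equation $H_{k+1}y_k=s_k$ gives
$$y_k^\top H_{k+1}g_{k+1}=s_k^\top g_{k+1}=0.$$
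So $-H_{k+1}g_{k+1}$ and $s_{k+1}$ are both descent directions orthogonal to $y_k\neq0$. In the plane, they are therefore positive multiples of each other.

Finally, $\liminf\|g_k\|=\min_j|q_j|=1$. ∎

This run illustrates the mechanism that (N) excludes: it keeps crossing ridges of fixed height while its decrease tends to zero. Standard strong Wolfe searches [7] do not test for this. By Theorem 1, on a coercive analytic function it is the only way that strong Wolfe BFGS can stay away from stationary points, apart from the analogous crossing of valleys.

## References

1. R. H. Byrd and J. Nocedal, A tool for the analysis of quasi-Newton methods with application to unconstrained minimization, *SIAM J. Numer. Anal.* 26 (1989).
2. Y.-H. Dai, Convergence properties of the BFGS algorithm, *SIAM J. Optim.* 13 (2002).
3. Y.-H. Dai, A perfect example for the BFGS method, *Math. Program.* 138 (2013).
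4. R. Diao, Counterexamples for BFGS-type methods under arbitrary strong Wolfe constants, arXiv:2609.09686 (2026).
5. L. C. W. Dixon, Quasi-Newton algorithms generate identical points, *Math. Program.* 2 (1972).
6. M. W. Hirsch, C. C. Pugh and M. Shub, *Invariant Manifolds*, Lecture Notes in Math. 583, Springer, 1977.
7. J. Nocedal and S. J. Wright, *Numerical Optimization*, 2nd ed., Springer, 2006.
8. D.-H. Li and M. Fukushima, On the global convergence of the BFGS method for nonconvex unconstrained optimization problems, *SIAM J. Optim.* 11 (2001).
9. D.-H. Li and M. Fukushima, A modified BFGS method and its global convergence in nonconvex minimization, *J. Comput. Appl. Math.* 129 (2001).
10. W. F. Mascarenhas, The BFGS method with exact line searches fails for non-convex objective functions, *Math. Program.* 99 (2004).
11. W. F. Mascarenhas, The divergence of the BFGS and Gauss Newton methods, *Math. Program.* 147 (2014); arXiv:1309.7922.
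12. J. Nocedal, Theory of algorithms for unconstrained optimization, *Acta Numerica* 1 (1992).
13. M. J. D. Powell, On the convergence of the variable metric algorithm, *J. Inst. Math. Appl.* 7 (1971).
14. M. J. D. Powell, Some global convergence properties of a variable metric algorithm for minimization without exact line searches, in *Nonlinear Programming*, SIAM–AMS Proc. 9, 1976.
15. M. J. D. Powell, Nonconvex minimization calculations and the conjugate gradient method, in Lecture Notes in Math. 1066, Springer, 1984.
16. M. J. D. Powell, On the convergence of the DFP algorithm for unconstrained optimization when there are only two variables, *Math. Program.* 87 (2000).
17. L. F. Prudente and D. R. Souza, Global convergence of a BFGS-type algorithm for nonconvex multiobjective optimization problems, arXiv:2307.08429 (2023).
18. D. Pu and W. Yu, On the convergence property of the DFP algorithm, *Ann. Oper. Res.* 24 (1990).
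19. D. Russo and B. Van Roy, Eluder dimension and the sample complexity of optimistic exploration, *Advances in Neural Information Processing Systems* 26 (2013).
20. M. Shub, *Global Stability of Dynamical Systems*, Springer, 1987.
21. Y. Yomdin, The geometry of critical and near-critical values of differentiable mappings, *Math. Ann.* 264 (1983).
22. Y. Yomdin and G. Comte, *Tame Geometry with Application in Smooth Analysis*, Lecture Notes in Math. 1834, Springer, 2004.
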